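# Connectivity of inhomogeneous random graphs: optimal tail conditions, hitting times and the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devroye and Fraiman located the connectivity threshold of the random graph sampled from an almost everywhere continuous kernel whose rows are bounded in $L^2$. We remove the continuity assumption and find the optimal condition on the tail of the kernel for each half of their theorem. For a large class of unbounded kernels we prove that $k$-connectivity arrives exactly when the minimum degree reaches $k$. For the same class we determine the probability of $k$-connectivity uniformly over all densities, including the critical window. In particular, we prove a hitting-time conjecture of Hladký and Viswanathan for every graphon whose sample is connected with high probability, and we show that it fails for general connected graphons.

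## 1. Introduction

### 1.1 The model

Let $(S,\mu)$ be a probability space. A *kernel* is a symmetric measurable function $\kappa:S^2\to[0,\infty)$. It is *irreducible* if there is no set $A$ with $0<\mu(A)<1$ and $\kappa=0$ a.e. on $A\times A^c$. Put
$$\lambda(x)=\int\kappa(x,y)\,d\mu(y),\qquad \lambda_*=\operatorname{ess\,inf}\lambda,\qquad T_\kappa(t)=(\mu\otimes\mu)\{\kappa>t\}.$$

Give the vertices of $[n]$ independent *types* $X=(X_1,\dots,X_n)$ with law $\mu$, and let $w_{ij}=\kappa(X_i,X_j)$. Independently, give the pairs $ij$ i.i.d. *clocks* $U_{ij}$, either uniform on $[0,1]$ or exponential with mean 1. The pair $ij$ *arrives* at time $U_{ij}/w_{ij}\in(0,\infty]$. The finite arrival times are almost surely distinct.

For $0<p<\infty$, let $G_p$ be the graph of the pairs that have arrived by time $p$. Given $X$, its edges are independent and have probabilities $\phi(pw_{ij})$, where $\phi(z)=\min(1,z)$ or $\phi(z)=1-e^{-z}$. In both cases $\phi$ is nondecreasing and concave, and
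$$z-z^2/2\le 1-e^{-z}\le\phi(z)\le z.$$
With uniform clocks, $G_{\log n/n}$ is the graph $G(n,\kappa)$ of Devroye and Fraiman.

Fix an integer $k\ge1$. Let $\sigma_k$ be the first time at which the minimum degree is at least $k$, and let $\tau_k$ be the first time at which the graph is $k$-vertex-connected. Then $\sigma_k\le\tau_k\le\infty$. We write "whp" for "with probability tending to 1 as $n\to\infty$".

### 1.2 Previous results

For constant kernels, $\tau_k=\sigma_k$ whp by Bollobás and Thomason [3]. For general kernels the following is known.

* **Devroye and Fraiman [4]** assume that $\kappa$ is irreducible and a.e. continuous on a separable metric space, and that $\operatorname{ess\,sup}_x\int\kappa(x,y)^2d\mu(y)<\infty$. They prove that $G(n,\kappa)$ is whp connected if $\lambda_*>1$ and whp disconnected if $\lambda_*<1$. For disconnectedness they need only $\kappa\in L^2$.

* **Hladký and Viswanathan [7]** upgrade connectivity to $k$-connectivity, keeping continuity and the bound on the rows. They remark that these hypotheses are probably not optimal. They also show that for a *graphon* ($\kappa\le1$) with uniform clocks, $G_1$ is whp connected if and only if $\kappa$ is irreducible and
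$$\mu\{\lambda\le t\}=o(t)\qquad(t\to0).\tag{1}$$
In that case $G_1$ is whp $k$-connected. They conjecture that the hitting times of $k$-connectivity and minimum degree $k$ coincide whp for every irreducible graphon; we use the formulation in [6, §1.2]. Their process adds the pairs with $w_{ij}>0$ in the order given by exponential clocks, and then adds the remaining pairs.

* **Gacitúa Fuentes, Kiwi and Pavez-Signé [6]** prove that $\tau_1=\sigma_1$ whp for irreducible graphons satisfying (1), with uniform clocks. They locate this time to first order when $\lambda_*>0$, and give a criterion for sharpness in terms of the Laplace transform of $\lambda$.

* **Federico [5]** obtains the threshold without continuity for kernels in $L^q$, $q>2$, in a different model where the vertices are deterministic intervals. He leaves the critical case open.

* **Penrose [8]** proves Poisson limits for counts of low-degree vertices under a homogeneity assumption. **Andreis, Avena, Hazra and Matteini [1]** show that the threshold has order $\log n/n$ for the product kernel with Pareto weights of finite mean.

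### 1.3 New results

When $0<\lambda<\infty$ a.e., put
$$\rho(x,y)=\frac{\kappa(x,y)}{\lambda(x)},\qquad \omega(x,M)=\int\rho(x,y)\mathbf 1\{\rho(x,y)>M\}\,d\mu(y).$$
We call $\kappa$ **diffuse** if $0<\lambda<\infty$ a.e. and, for every $\eta>0$,
$$\int\Big(\omega(x,M)-\frac{\eta}{\log M}\Big)_+d\mu(x)=o(1/M)\qquad(M\to\infty).\tag{2}$$
Each of the following conditions implies that $\kappa$ is diffuse.

* **(D1)** $\lambda_*>0$ and $T_\kappa(t)=o(t^{-2})$. The tail condition holds for every $\kappa\in L^2$. Here $\int\omega(x,M)\,d\mu\le\lambda_*^{-1}\iint\kappa\mathbf 1\{\kappa>M\lambda_*\}=o(1/M)$.
* **(D2)** $\kappa$ is a graphon satisfying (1). Here $\omega(x,M)\le\mathbf 1\{\lambda(x)<1/M\}$.
* **(D3)** $\lambda_*>0$ and the rows $\kappa(x,\cdot)$ are bounded in $L^{1+\gamma}$ for some $\gamma>0$. Here $\omega(x,M)=O(M^{-\gamma})$ uniformly in $x$.
* **(D4)** $\kappa(x,y)=g(x)g(y)$ with $g>0$ and $\int g\log(1+g)\,d\mu<\infty$. Here $\omega(x,M)=o(1/\log M)$ uniformly in $x$.

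Define
$$\psi_k(t)=e^{-t}\sum_{i=0}^{k-1}\frac{t^i}{i!},\qquad \Lambda_k(p)=n\int\psi_k\big(np\lambda(x)\big)\,d\mu(x).$$

**Theorem 1.** *Let $\kappa$ be irreducible and diffuse. For either kind of clock and every fixed $k\ge1$:*

*(a) whp $\tau_k=\sigma_k<\infty$;*

*(b)* $\displaystyle\sup_{p>0}\Big|\mathbb P(G_p\text{ is $k$-connected})-e^{-\Lambda_k(p)}\Big|\to0.$

Part (a) extends the hitting-time theorem of [6] to all $k$ and to unbounded kernels. With exponential clocks, it proves the conjecture of [7] under (1).

Part (b) determines the critical window. For example, let $\kappa(x,y)=xy$ on $[1,\infty)$, with $\mu((t,\infty))=t^{-\alpha}$ and $\alpha>1$, as in [1]. If $\frac{\alpha}{\alpha-1}np=\log n-\log\log n+c$, then $\Lambda_1(p)\to\alpha e^{-c}$. So the probability of connectivity tends to $\exp(-\alpha e^{-c})$.

The theorem of Devroye and Fraiman now takes the following form.

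**Corollary 2.** *Let $\kappa$ be irreducible. Suppose that $T_\kappa(t)=o(t^{-2})$ (for instance $\kappa\in L^2$), or that $\kappa$ is diffuse. Then*
$$\lim_{n\to\infty}\mathbb P\big(G(n,\kappa)\text{ is connected}\big)=\begin{cases}0,&\lambda_*<1,\\ \exp\big(-\mu\{\lambda=1\}\big),&\lambda_*=1,\\ 1,&\lambda_*>1.\end{cases}$$

Each half of the threshold holds more generally. Write $\lambda^{(M)}(x)=\int\min(\kappa(x,y),M)\,d\mu(y)$.

**Theorem 3.** *Let $\kappa$ be a kernel, not necessarily integrable.*

*(a) If $\lambda_*<1$ and $T_\kappa(t)=o(1/(t\log t))$, then whp $G(n,\kappa)$ has an isolated vertex.*

*(b) Suppose that $\kappa$ is irreducible and that, for some $a>0$,*
$$\mu\{\lambda^{(M)}<a\}=o(1/M)\qquad(M\to\infty).\tag{3}$$
*Then whp $G(n,\kappa)$ is $k$-connected or has a vertex of degree less than $k$. If $a>1$, it is whp $k$-connected.*

For instance, (3) holds with some $a>1$ whenever $\lambda_*>1$ and the rows of $\kappa$ are uniformly integrable.

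The three tail conditions $o(t^{-2})$, (1) and $o(1/(t\log t))$ are best possible in the following sense.

**Theorem 4.** *Let $H:(0,\infty)\to(0,\infty)$ be nonincreasing. There are irreducible integrable kernels on $[0,1]$ with the following properties.*

*(a) If $\limsup_{t\to\infty}t^2H(t)>0$, there is one with $T_\kappa(t)\le H(t)$ for large $t$, with $\lambda_*\ge2$, and with*
$$\limsup_{n\to\infty}\mathbb P(\sigma_k<\infty=\tau_1)>0\quad\text{for every }k.\tag{4}$$
*In particular, $G(n,\kappa)$ is not connected whp.*

*(b) For every $\varepsilon>0$ there is a graphon satisfying (4) with $\mu\{\lambda\le t\}\le\varepsilon t$ for all $t<1/2$. Hence the conjecture of [7] is false without a hypothesis such as (1).*

*(c) If $\limsup_{t\to\infty}H(t)\,t\log t>0$, there is one with $T_\kappa(t)\le H(t)$ for large $t$, with $\lambda_*<1$, and with $\limsup_n\mathbb P(G(n,\kappa)\text{ is connected})>0$.*

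The main work is in Section 3. Small separated sets are not handled by a union bound over vertex sets. We exclude those of intermediate size, at all times simultaneously, by an exploration based on Prim's algorithm. We exclude those of bounded size by deleting one vertex and integrating over its type.

## 2. The minimum degree

Write $\psi=\psi_k$, a decreasing function, and put
$$d_p(x)=n\int\phi(p\kappa(x,y))\,d\mu(y).$$
Given $X_i=x$, the degree of $i$ in $G_p$ is $\operatorname{Bin}(n-1,d_p(x)/n)$. Bounding the binomial probabilities term by term gives, for $n>k$,
$$\mathbb P(\deg_{G_p}i<k\mid X_i=x)\le e^k\psi(d_p(x)).\tag{5}$$

**Proposition 5.** *If $\kappa$ is diffuse, then $\sup_{p>0}|\mathbb P(\sigma_k\le p)-e^{-\Lambda_k(p)}|\to0$.*

*Proof.* The function $\Lambda_k$ decreases continuously from $n$ to $0$. By monotonicity in $p$, it suffices to fix $K>0$, define $p=p(n)$ by $\Lambda_k(p)=K$, and prove that $\mathbb P(\sigma_k\le p)\to e^{-K}$.

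Put $\theta=np\lambda$, $d=d_p$ and $W=\phi(p\kappa)$. Then $W(x,y)=\phi(\theta(x)\rho(x,y)/n)$ and $d\le\theta$.

*Step 1: discarding bad types.* Fix $0<\varepsilon\le1/4$. The *level* of $x$ is $j=\lfloor d(x)\rfloor+1$. Call $x$ *good* if
$$j\le2\log n\quad\text{and}\quad\omega(x,\varepsilon n/j^2)\le\varepsilon/j,$$
and *bad* otherwise.

For $j\le 2\log n$ and large $n$, the number $M=\varepsilon n/j^2$ is at least $\sqrt n$, so $(\varepsilon/8)/\log M\le\varepsilon/(2j)$. By (2) and Markov's inequality, the bad types of level $j$ have measure $o(j^3/n)$, uniformly in $j\le2\log n$. Therefore
$$n\int_{\rm bad}\psi(d)\,d\mu\le n\psi(2\log n-1)+o(1)\sum_{j\ge1}j^3\psi(j-1)=o(1).\tag{6}$$
From now on let $\varepsilon=\varepsilon(n)\to0$ so slowly that (6) still holds.

By (5), whp no vertex of bad type has degree less than $k$. Since $\psi(\theta)\le\psi(d)$, the measure
$$d\nu=n\psi(\theta)\mathbf 1_{\rm good}\,d\mu$$
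has total mass $K-o(1)$.

*Step 2: estimates for good types.* Let $x$ be good of level $j$, and put $\theta'=\min(\theta(x),2j)$. On the set of $y$ with $\rho(x,y)\le\varepsilon n/j^2$ we have $\theta'\rho(x,y)/n\le2\varepsilon/j$. Using $\phi(z)\ge z(1-z/2)$ on this set gives
$$d(x)\ge\theta'(1-\varepsilon/j)^2\ge\theta'-4\varepsilon.$$
Thus $\theta'<j+1\le2j$, and so $\theta'=\theta(x)$.

On the same set $W(x,y)\le2\varepsilon/j$. Its complement contributes at most $\theta(x)\varepsilon/j\le2\varepsilon$ to $n\int W(x,y)\,d\mu(y)$. Consequently
$$\theta(x)-4\varepsilon\le d(x)\le\theta(x),\qquad n\int W(x,y)^2d\mu(y)\le4\varepsilon.\tag{7}$$

*Step 3: factorial moments.* Fix $r$ and condition on good types $x_1,\dots,x_r$ for the vertices of $[r]$. The following estimates are uniform in these types.

For $I\subseteq[r]$, let $\pi_I$ be the probability that the neighbourhood of vertex $r+1$ in $[r]$ is exactly $I$. By (7) and Cauchy–Schwarz, $n\int W(x_i,y)W(x_l,y)\,d\mu(y)\le4\varepsilon$. Hence
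$$n\sum_{|I|\ge2}\pi_I=o(1),\qquad n\pi_{\{i\}}=\theta(x_i)+o(1),\qquad n(1-\pi_\emptyset)=\sum_i\theta(x_i)+o(1)=O(\log n).$$

Let $Q$ be the probability that every vertex of $[r]$ has fewer than $k$ neighbours outside $[r]$. The multinomial formula gives
$$Q=(1+o(1))\,e^{-\sum_i\theta(x_i)}\sum_{(a_I)}\prod_{I\ne\emptyset}\frac{(n\pi_I)^{a_I}}{a_I!},$$
where the sum is over nonnegative integers with $\sum_{I\ni i}a_I<k$ for every $i$.

Put $P(t)=e^t\psi(t)$. The last sum is at least $\prod_iP(n\pi_{\{i\}})$, and at most this product times $\exp(n\sum_{|I|\ge2}\pi_I)$. Since $0\le P'/P\le1$ on $[0,\infty)$, we obtain
$$Q=(1+o(1))\prod_i\psi(\theta(x_i)).$$

The probability that all vertices of $[r]$ have degree less than $k$ lies between $\big(1-\sum_{i<l}W(x_i,x_l)\big)Q$ and $Q$. Since $\nu\le n\mu$, (7) and Cauchy–Schwarz give $\int W(x,y)\,d\nu(y)\le(4\varepsilon K)^{1/2}=o(1)$ for good $x$.

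Let $Z$ count the vertices of good type and degree less than $k$. Integrating over $x_1,\dots,x_r$ shows that the $r$th factorial moment of $Z$ tends to $K^r$. Thus $Z$ converges in distribution to a Poisson variable of mean $K$, and $\mathbb P(\sigma_k\le p)\to e^{-K}$. ∎

## 3. From minimum degree to connectivity

We treat two settings together. Each specifies a function $h$ on $S$ and a time $q=q(n)$.

* **Setting I.** The kernel is diffuse, $h=\lambda/2$, and $\Lambda_1(q)=K$ for a fixed $K>0$.
* **Setting II.** The kernel satisfies (3), $h\equiv a$, and $q=\log n/n$.

**Proposition 6.** *Let $\kappa$ be irreducible. In either setting, whp $\tau_k<\infty$ and $\tau_k\le\max(q,\sigma_k)$.*

Let $m(x)$ be the least positive integer $M$ such that $\int\min(\kappa(x,y)/h(x),M)\,d\mu(y)\ge1$, with $m(x)=\infty$ if there is none. In both settings there are constants $\beta,K>0$ such that
$$\mu\{m>t\}=o(1/t)\quad(t\to\infty),\qquad n\int e^{-\beta nqh}\,d\mu\le K.\tag{8}$$
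In Setting I, $m(x)>M$ implies $\omega(x,M/2)>1/2$, so the first bound follows from (2), and we take $\beta=2$. In Setting II the first bound follows from (3), and we take $\beta=1/a$ and $K=1$.

By (8), $\lambda>0$ a.e. and $nq\to\infty$.

### 3.1 Typical types

Write $h_i=h(X_i)$ and $m_i=m(X_i)$. Call a vertex $i$ *$s$-regular* if $m_i\le n/(12s)$.

**Lemma 7.** *There is $\delta\in(0,1)$ such that, for every fixed $L$, the following hold whp.*

* *(A1) $\sum_{j\ne i}\min(w_{ij}/h_i,m_i)\ge n/2$ for every $i$.*
* *(A2) For every integer $1\le s\le\delta n$, at most $s/4$ vertices fail to be $s$-regular.*
* *(A3) Every vertex is $L$-regular.*

*Proof.* Given $X_i$, the terms in (A1) are independent, lie in $[0,m_i]$, and have mean at least 1. By Chernoff's bound, for large $n$ the probability that (A1) fails is at most
$$n\int e^{-n/(10m)}d\mu=\int_0^\infty e^{-z}\,n\mu\{m>n/(10z)\}\,dz.$$
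By (8), $n\mu\{m>n/(10z)\}$ is $O(z)$ and tends to 0 for fixed $z$. So the integral tends to 0.

For (A2), choose $\delta$ so that $t\mu\{m>t\}\le1/(96e)$ for all $t\ge1/(12\delta)$. The number of vertices that are not $s$-regular is binomial. Write its mean as $\gamma_{n,s}s$. Then $\gamma_{n,s}\le1/(8e)$ for $s\le\delta n$, and $\gamma_{n,s}\to0$ for fixed $s$. The number exceeds $s/4$ with probability at most $(4e\gamma_{n,s})^{s/4}\le2^{-s/4}$. The sum of these probabilities over $s\le\delta n$ tends to 0 by dominated convergence.

Finally, (A3) fails with probability at most $\gamma_{n,L}L\to0$. ∎

**Lemma 8.** *Condition on types satisfying (A1). Let $i$ be $s$-regular, let $R\subseteq[n]$ with $|R|\le s$, and let $p>0$. If $\xi$ is the number of neighbours of $i$ in $G_p$ outside $R$, then*
$$\mathbb E\big[e^{-\xi}\mathbf 1\{\xi\le s\}\mid X\big]\le e^{-nph_i/8}.$$

*Proof.* Put $\theta=nph_i$, $z_j=p\min(w_{ij},h_im_i)$ and $b=\max(1,ph_im_i)$. Regularity gives $s\,ph_im_i\le\theta/12$. Together with (A1), this gives
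$$0\le z_j\le b,\qquad(b-1)s\le\theta/12,\qquad\sum_{j\notin R\cup\{i\}}z_j\ge5\theta/12.$$

The function $f(z)=\log\big(e^{-b}+(1-e^{-b})e^{-z}\big)$ is convex, and $f(0)=0$. Also $f(b)\le-b/2$, because $2-e^{-b}\le e^{b/2}$ for $b\ge1$. Hence $f(z)\le-z/2$ on $[0,b]$.

The edge $ij$ is absent with probability at most $e^{-z_j}$, so
$$\mathbb E[e^{-b\xi}\mid X]\le\prod_{j\notin R\cup\{i\}}e^{f(z_j)}\le e^{-5\theta/24}.$$
The lemma follows from $e^{-\xi}\mathbf 1\{\xi\le s\}\le e^{\theta/12}e^{-b\xi}$. ∎

### 3.2 Separated sets have bounded size

For a vertex set $C$, let $N(C)$ be the set of its neighbours outside $C$. A *fragment* is a nonempty set $C$ that induces a connected subgraph and satisfies $|C|\le n/2$ and $|N(C)|<k$. Its *span* is $|C|+|N(C)|$. For $n\ge2k$, a graph on $[n]$ is $k$-connected if and only if it has no fragment.

The next lemma uses a lower bound on macroscopic cuts, in the spirit of [2, Lemma 7] and [5].

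**Lemma 9.** *Whp no $G_p$ with $p\ge q$ has a fragment of span greater than $\delta n$.*

*Proof.* Put $V=\min(\kappa,1)$ and
$$\Phi(f)=\iint V(x,y)f(x)(1-f(y))\,d\mu(x)\,d\mu(y).$$
The set $\mathcal F$ of measurable $f:S\to[0,1]$ with $\delta/4\le\int f\,d\mu\le3/4$ is weakly compact in $L^2$. The integral operator with kernel $V$ is compact, so $\Phi$ is weakly continuous on $\mathcal F$.

Suppose $\Phi(f)=0$ for some $f\in\mathcal F$. Then $\kappa=0$ a.e. on $\{f>0\}\times\{f<1\}$. Irreducibility forces $f>0$ a.e. It follows that $\lambda=0$ a.e. on $\{f<1\}$, a set of positive measure, which is a contradiction. So $\Phi\ge4b$ on $\mathcal F$ for some $b>0$.

Choose a finite partition of $S$ into cells of positive measure, and a function $V':S^2\to[0,1]$ that is constant on products of cells, such that $\|V-V'\|_1<b$. By Chebyshev's inequality, whp
$$n^{-2}\sum_{i\ne j}|V-V'|(X_i,X_j)<b,$$
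and the proportion of types in each cell is its measure plus $o(1)$.

Given $C$ with $\delta n/2\le|C|\le n/2$, let $f$ equal, on each cell, the proportion of that cell's vertices that lie in $C$. For large $n$ we have $f\in\mathcal F$ and, uniformly in $C$,
$$n^{-2}\sum_{i\in C,\,j\notin C}V(X_i,X_j)\ge\Phi(f)-2b-o(1)\ge b.$$

A fragment as in the lemma gives such a set $C$ and a disjoint set $N$ with $|N|<k$, such that $G_q$ has no edge from $C$ to $[n]\setminus(C\cup N)$. The conditional probability that such a pair exists is at most $3^n\exp(-q(bn^2-kn))$. This tends to 0 because $nq\to\infty$. ∎

**Lemma 10.**
$$\lim_{L\to\infty}\limsup_{n\to\infty}\mathbb P\big(\text{some }G_p\text{ with }p\ge q\text{ has a fragment with span in }(L,\delta n]\big)=0.$$

*Proof.* Fix $\varepsilon>0$ and put $K'=K/\varepsilon$. By (8), $\sum_ie^{-\beta nqh_i}\le K'$ with probability at least $1-\varepsilon$. Condition on types satisfying this inequality, (A1) and (A2). Relabel the vertices so that $h_1\le\dots\le h_n$. Then
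$$e^{nqh_i}\ge(i/K')^{1/\beta}\quad\text{for all }i.\tag{9}$$

*The exploration.* Fix $r\in[n]$, an integer $s$ with $\max(4k,4K'^2)\le s\le\delta n$, and a set $J\subseteq\{2,\dots,s\}$. Start with $v_1=r$. At step $t=1,\dots,s$, do the following.

1. If $t\notin J$, reveal the arrival times of all pairs $v_tj$ with $j\notin\{v_1,\dots,v_t\}$.
2. If $t<s$, take the earliest-arriving revealed pair that leaves $\{v_1,\dots,v_t\}$, breaking ties by label. Let $v_{t+1}$ be its outer endpoint.

Let $R_t$ consist of $v_1,\dots,v_t$ and the endpoints of all edges of $G_q$ revealed before step $t$. For $t\notin J$, let $\xi_t$ be the number of $G_q$-neighbours of $v_t$ outside $R_t$. Call step $t$ *counted* if $t\notin J$, $|R_t|\le s$, and $v_t$ is $s$-regular.

The vertex $v_t$, the set $R_t$, and whether step $t$ is counted are all determined before step $t$. The pairs that determine $\xi_t$ are still unrevealed at that point. Applying Lemma 8 step by step shows that
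$$Y=\prod_{t\text{ counted}}e^{nqh_{v_t}/8-\xi_t}\,\mathbf 1\{\xi_t\le s\}\quad\text{satisfies}\quad\mathbb E[Y\mid X]\le1.\tag{10}$$

*A fragment makes $Y$ large.* Suppose that, for some $p\ge q$, the graph $G_p$ has a fragment $C$ with span $s$ and least vertex $r$. Choose $J$ recursively by putting $t\in J$ exactly when $v_t\notin C$.

As long as the visited vertices form a proper subset of $C\cup N(C)$, some edge of $G_p$ joins a visited vertex of $C$ to an unvisited vertex. So the next selected pair is an edge of $G_p$ starting in $C$, and it ends in $C\cup N(C)$. Thus $\{v_1,\dots,v_s\}=C\cup N(C)$.

Since $G_q\subseteq G_p$, every $R_t$ lies in $C\cup N(C)$. The variables $\xi_t$ count disjoint subsets of $C\cup N(C)$, so $\sum_t\xi_t\le s$.

By (A2), at least $(s-k)-s/4-s/4\ge s/4$ vertices of $C$ are $s$-regular and have label at least $r+\lfloor s/4\rfloor$. Their steps are counted, and $r+\lfloor s/4\rfloor\ge\max(r,s/4)\ge\sqrt{rs}/2$. By (9), for this choice of $J$,
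$$Y\ge e^{-s}\Big(\frac{rs}{4K'^2}\Big)^{s/(64\beta)}.$$

There are at most $2^s$ choices of $J$. By (10) and Markov's inequality, the conditional probability that a fragment with parameters $(r,s)$ exists at any time $p\ge q$ is at most
$$(2e)^s\Big(\frac{4K'^2}{rs}\Big)^{s/(64\beta)}.$$
This is at most $2^{-s}r^{-2}$ once $s$ is large in terms of $K'$ and $\beta$. Summing over $r$ and over $s>L$, the limit superior in the lemma is at most $\varepsilon+2^{1-L}$ for all large $L$. ∎

### 3.3 Deleting a vertex

Fix $L$, and put $B=(L+2)(L+k)^L$. For a vertex $u$, let $\mathcal W_u(p)$ be the union of all sets $D\subseteq[n]\setminus\{u\}$ with $|D|\le L$ that have fewer than $k$ outside neighbours in $G_p-u$. The sets $\mathcal W_u(p)$ decrease with $p$.

Let $F_u$ be the union of those sets $\mathcal W_u(p)$ that have at most $B$ elements. Since they are nested, $|F_u|\le B$. **The set $F_u$ depends neither on $X_u$ nor on the clocks at $u$.**

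Call $(u,v,p)$ a *witness* if
$$p\ge q,\quad v\in F_u,\quad h_v\le h_u,\quad uv\in G_p,\quad\deg_{G_p}u<L,\quad\deg_{G_p}v<L.$$

**Lemma 11.** *Let $n\ge2(L+k)$. Suppose that $\max(q,\sigma_k)<\tau_k<\infty$, and that all fragments at times $p\ge q$ have span at most $L$. Then almost surely a witness exists.*

*Proof.* Choose $p$ with $\max(q,\sigma_k)\le p<\tau_k$ such that $G_{\tau_k}$ is obtained from $G_p$ by adding a single edge $e^*$. Let $C$ be a fragment of $G_p$. The minimum degree is at least $k$, so $|C|\ge2$.

Choose adjacent $u,v\in C$ with $h_v\le h_u$. Both have degree less than $L$. The set $C\setminus\{u\}$ shows that $v\in\mathcal W_u(p)$. It remains to prove that $|\mathcal W_u(p)|\le B$.

Let $z\in\mathcal W_u(p)$, and take $D\ni z$ as in the definition. Replacing $D$ by the component of $z$ in $G_p[D]$, we may assume that $D$ is connected. Then $D$ contains a neighbour of $u$ or an endpoint of $e^*$, since otherwise it would be a fragment of $G_{\tau_k}$.

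Every vertex of $D$ has degree less than $L+k$ in $G_p$. So $z$ is reached from one of at most $L+2$ fixed vertices by a path with fewer than $L$ edges, all of whose vertices have degree less than $L+k$. At most $B$ vertices can be reached in this way. ∎

**Lemma 12.** *For fixed $L$, whp there is no witness.*

*Proof.* Let $\mathcal A$ be the event that (A1) and (A3) hold. Let $\mathcal E(u,v,p)$ be the event that $u$ has at most $L$ neighbours other than $v$ in $G_p$. By Lemma 8,
$$\mathbb P(\mathcal E(u,v,p)\mid X)\le e^{L-nph_u/8}\quad\text{on }\mathcal A.\tag{11}$$
The same bound holds for the smaller event $\{\deg_{G_p}u\le L\}$. Given $X$, the set $F_u$, the clock $U_{uv}$ and the event $\mathcal E(u,v,p)$ are independent, because they depend on disjoint sets of clocks.

*Setting I.* Let $j\ge1$ be an integer. A witness with $j\le nph_u<j+1$ satisfies $v\in F_u$, $uv\in G_{(j+1)/(nh_v)}$ and $\mathcal E(u,v,j/(nh_u))$. Given $X$, the second of these events has probability at most
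$$\frac{(j+1)w_{uv}}{nh_v}=\frac{2(j+1)}n\,\rho(X_v,X_u).$$
The type $X_u$ is independent of $(F_u,(X_v)_{v\ne u})$, and $\int\rho(x,y)\,d\mu(y)=1$. Therefore
$$\mathbb E\sum_{v\in F_u}\rho(X_v,X_u)=\mathbb E|F_u|\le B.$$
Apply (11), and sum over $u$ and over $j\ge j_0$. The probability that $\mathcal A$ holds and there is a witness with $nph_u\ge j_0$ is at most
$$2Be^L\sum_{j\ge j_0}(j+1)e^{-j/8}.\tag{12}$$

Now consider a witness with $nph_u<j_0$. Both $X_u$ and $X_v$ lie in $A=\{x:nqh(x)<j_0\}$, and $uv$ arrives by time $j_0/(nh_v)$. The expected number of such pairs is at most $2j_0\,n\iint_{A\times A}\rho$.

By (8), $n\mu(A)\le K_0:=Ke^{2j_0}$. For any fixed $\eta>0$, condition (2) gives
$$n\iint_{A\times A}\rho\le\eta n^2\mu(A)^2+n\int_A\omega(x,\eta n)\,d\mu(x)\le\eta K_0^2+\frac{K_0}{\log(\eta n)}+o(1).$$
Since $\eta$ is arbitrary, the expected number tends to 0 for each fixed $j_0$. As (12) tends to 0 when $j_0\to\infty$, the lemma follows in Setting I.

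*Setting II.* Put $c=\max(1,16/a)$. By (11), whp all degrees in $G_{cq}$ exceed $L$. By (5) with $L$ in place of $k$, whp every vertex $v$ of degree less than $L$ in $G_q$ has $d_q(X_v)\le2\log n$. When both statements hold, a witness satisfies
$$v\in F_u,\qquad d_q(X_v)\le2\log n,\qquad uv\in G_{cq},\qquad\mathcal E(u,v,q).$$
Use (11) and $\phi(cz)\le c\phi(z)$, and integrate over $X_u$ as before. The expected number of such pairs on $\mathcal A$ is at most
$$n\cdot B\cdot\frac{2c\log n}{n}\cdot e^Ln^{-a/8}=o(1).\qquad∎$$

**Proof of Proposition 6.** Fix $\varepsilon>0$. By Lemmas 9 and 10, there is $L$ such that, with probability at least $1-\varepsilon-o(1)$, all fragments at times $p\ge q$ have span at most $L$.

Letting $p\to\infty$ in (11) shows that whp all degrees eventually exceed $L$. From then on no fragment of span at most $L$ exists, so $\tau_k<\infty$ when both events hold. Lemmas 11 and 12 then give $\tau_k\le\max(q,\sigma_k)$ outside a further event of probability $o(1)$. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

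## 4. Proofs of the main results

**Proof of Theorem 1.** Fix $K>0$ and take $q$ as in Setting I. By Proposition 5,
$$\mathbb P(\sigma_k\le q)\le\mathbb P(\sigma_1\le q)\to e^{-K}.$$
By Proposition 6, $\tau_k=\sigma_k<\infty$ with probability at least $1-e^{-K}-o(1)$. Letting $K\to\infty$ proves (a). Part (b) follows from (a) and Proposition 5. ∎

**Proof of Theorem 3.** Use uniform clocks and $q=\log n/n$.

(a) Choose $0<\varepsilon<1/3$ such that $A=\{\lambda<1-3\varepsilon\}$ has positive measure. Call a vertex $i$ *light* if
$$X_i\in A,\qquad\sum_{j\ne i}w_{ij}\le(1-2\varepsilon)n,\qquad\max_{j\ne i}qw_{ij}\le\varepsilon.$$
For each fixed value of $X_i$ in $A$, the second condition holds whp by the law of large numbers. The third condition fails with probability at most $nT_\kappa(\varepsilon n/\log n)=o(1)$. So the expected number of vertices that have type in $A$ and are not light is $o(n)$. Hence whp at least $\mu(A)n/2$ vertices are light. Condition on types for which this holds.

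A light vertex $i$ is isolated with probability
$$\pi_i=\prod_{j\ne i}(1-qw_{ij})\ge n^{-(1-2\varepsilon)/(1-\varepsilon)}\ge n^{\varepsilon-1}.$$
The number $Z$ of isolated light vertices therefore has conditional mean at least $\mu(A)n^\varepsilon/2$.

For distinct light vertices $i,j$, the covariance of their isolation indicators is
$$\pi_i\pi_j\frac{qw_{ij}}{1-qw_{ij}}\le(\pi_i^2+\pi_j^2)\,qw_{ij}.$$
Also $\sum_{j\ne i}qw_{ij}\le\log(1/\pi_i)$. It follows that
$$\operatorname{Var}(Z\mid X)\le\sum_{i\text{ light}}\big(\pi_i+2\pi_i^2\log(1/\pi_i)\big)\le2\,\mathbb E[Z\mid X].$$
By Chebyshev's inequality, $Z>0$ whp.

(b) The first assertion follows from Proposition 6 in Setting II. Now let $a>1$. We have $d_q=nq\lambda^{(1/q)}$. For $1\le j\le a\log n$, put $M=an/j$. Then $M\ge1/q$, so
$$\lambda^{(M)}\le Mq\,\lambda^{(1/q)}=a\,d_q/j.$$
Thus $d_q(x)<j$ implies $\lambda^{(M)}(x)<a$. By (3), $n\mu\{d_q<j\}=o(j)$ uniformly in these $j$. Therefore
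$$n\int\psi(d_q)\,d\mu\le o(1)\sum_{j\ge1}j\psi(j-1)+n\psi(a\log n-1)=o(1).$$
By (5), the minimum degree is at least $k$ whp. The first assertion now gives $k$-connectivity. ∎

**Proof of Corollary 2.** We have $\Lambda_1(\log n/n)=\int n^{1-\lambda(x)}d\mu(x)$. This tends to $\infty$ if $\lambda_*<1$, and to $\mu\{\lambda=1\}$ if $\lambda_*\ge1$. For diffuse $\kappa$, apply Theorem 1(b). If $T_\kappa(t)=o(t^{-2})$ and $\kappa$ is not diffuse, then $\lambda_*=0$ by (D1), and Theorem 3(a) applies. ∎

## 5. Optimality: proof of Theorem 4

Let $\mu$ be Lebesgue measure on $[0,1]$. In each construction, $0<c\le1$ and $(t_j)$ is a sequence with $t_1\ge10$ and $t_{j+1}\ge t_j^2$.

(a) Choose $c$ and $(t_j)$ so that $H(t_j)\ge c/t_j^2$. Take pairwise disjoint intervals $A_j,B_j$ with
$$\mu(A_j)=\frac{c}{10t_j},\qquad\mu(B_j)=\frac2{t_j}.$$
Their total length is less than $1/2$. Put $R=[0,1]\setminus\bigcup_jA_j$. Define $\kappa=4$ on $R^2$, $\kappa=t_j$ on $A_j\times(A_j\cup B_j)$ and on its transpose, and $\kappa=0$ elsewhere.

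This kernel is irreducible, and $\lambda\ge2$ everywhere. The set $\{\kappa=t_j\}$ has measure at most $c/(2t_j^2)$. So $\kappa$ is integrable, and for $t_{j-1}\le t<t_j$,
$$T_\kappa(t)\le c/t_j^2\le H(t_j)\le H(t).$$

Take $n=\lfloor t_j\rfloor$ and let $j\to\infty$. With probability tending to $e^{-2}\,\mathbb P(\operatorname{Poisson}(c/10)>k)>0$, the interval $B_j$ contains no type and $A_j$ contains more than $k$ types.

Whp $\bigcup_{l>j}A_l$ contains no type. Also, whp every $B_l$ with $l<j$ contains more than $k$ types, since there are $O(\log\log n)$ such intervals and each has length at least $2/\sqrt{t_j}$.

When all these events occur, the graph of pairs with $w_{uv}>0$ has minimum degree at least $k$. The vertices with types in $A_j$ form one of its components, and there are other vertices. This proves (4).

(b) Use the construction of (a) with $c\le\varepsilon$ and any admissible sequence $(t_j)$, and replace $\kappa$ by $\mathbf 1\{\kappa>0\}$. The event in (4) is unchanged. Now $\lambda\ge1/2$ on $R$ and $\lambda\ge2/t_j$ on $A_j$. So for $t<1/2$,
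$$\mu\{\lambda\le t\}\le\sum_{j:\,2/t_j\le t}\frac{c}{10t_j}\le ct\le\varepsilon t.$$
The process of [7] adds all pairs of positive weight before any other pair. On the event in (4), it therefore reaches minimum degree $k$ strictly before it becomes connected.

(c) Choose $c$ and $(t_j)$ so that $H(t_j)\ge c/(t_j\log t_j)$. Take disjoint intervals $B_j$ of length $c/(4t_j\log t_j)$. Let $g=t_j$ on $B_j$ and $g=1/4$ elsewhere, and put $\kappa(x,y)=\max(g(x),g(y))$.

This kernel is positive and integrable, and
$$\lambda_*=\int g\,d\mu\le\frac14+\sum_j\frac1{4\log t_j}<1.$$
For $t_{j-1}\le t<t_j$ we have $T_\kappa(t)\le2\sum_{l\ge j}\mu(B_l)\le4\mu(B_j)\le H(t)$.

Take $n=\lfloor t_j\log t_j\rfloor$. Then $t_j\log n/n\ge1$, so a vertex with type in $B_j$ is adjacent to every other vertex of $G(n,\kappa)$. Such a vertex exists with probability tending to $1-e^{-c/4}>0$. ∎
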